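# Stress propagation in three-dimensional fragile matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of fragile granular matter close the equations of force balance by linear relations among the stresses. In two dimensions this gives a wave equation. In three dimensions wave-like propagation has been established for special textures. We classify all three-dimensional linear closures that admit a compressive stress. Up to a linear change of coordinates, there is a one-parameter family of symmetric hyperbolic systems and there are four exceptions, each ill posed. The family contains both the isotropic wave equation and the 'tripod' of three stress paths. We find its directions of propagation and its exact response function, which generically vanishes in a core beneath the load. Only the tripod carries a range of point loads without tension. Every other member amplifies a bounded overload of grain-scale detail $a$, at depth $H$, by a worst-case factor of exact order $(H/a)^{1/2}$.

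## 1. Introduction

The forces beneath a sandpile depend on how it was built. Bouchaud, Claudin, Cates and Wittmer [1] described this by relations among stress components, fixed when the grains are buried. Their equations are hyperbolic, and they identified the characteristics with stress paths. The resulting medium is *fragile*: it supports only some of the loads that an elastic body would. The approach accounts for the pressure dip under conical piles [2,3].

This picture was worked out in the plane and under axial symmetry. A general three-dimensional problem needs three closure relations. Ref. [1] suggests two possibilities, isotropic waves (as in [2]) and a tripod of rays, which was developed in [4]. Tkachenko and Witten [5] obtained a general linear closure from a mean-field treatment of frictionless beads. Beyond two dimensions they derived a wave equation assuming uniaxial symmetry. Blumenfeld's proof of hyperbolicity for isostatic packings [6] is planar. We know of no treatment of the full nine-parameter family of three-dimensional closures.

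We give one here. Our main result is that a single compressive state almost always forces hyperbolicity, with no assumption of symmetry. Apart from four exceptions, every closure admitting such a state can be written, in suitable oblique coordinates, as

$$
\sigma_{xx}=\sigma_{zz}+\tau\sigma_{xz},\qquad \sigma_{yy}=\sigma_{zz}-\tau\sigma_{xz},\qquad \sigma_{xy}=-\tau\sigma_{yz}, \tag{1}
$$

with a unique $\tau\ge0$. The two proposals of [1] are the points $\tau=0$ and $\tau=1/\sqrt2$.

The underlying algebra is classical. A linear closure is a 'net of conics', a general net consists of the polar conics of a cubic, and nets were classified by Wall [7] (see also [8]). We derive what we need directly. Our contribution is to show what positivity of the stress does with this structure, and to work out the mechanics that follows.

## 2. The Planar Model

We take compression positive, $z$ downward and $X$ for position. Force balance reads

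$$
\partial_j\sigma_{ij}=f_i . \tag{2}
$$

In $d$ dimensions a *closure* is a $d$-dimensional linear space $V$ of symmetric tensors, to which $\sigma$ is confined. It is *compressive* if it contains a positive definite tensor. For any invertible matrix $B$, the substitution $X\to BX$, $\sigma\to B\sigma B^T$, $f\to Bf$ preserves (2) and positivity. Closures related in this way are called *equivalent*.

For a wavevector $k$, let $M(k)$ be the map $S\mapsto Sk$ on $V$. We call $n$ a *propagation direction* if $M(n)$ is invertible and $\exp[-iM(n)^{-1}M(k)]$ is bounded over all real $k$. This is strong hyperbolicity: the traction on a plane normal to $n$ determines the stress on parallel planes, with a mean-square bound. It fails if some $M(n)^{-1}M(k)$ has a Jordan block, since a mode then grows in proportion to its wavenumber. A non-real eigenvalue gives exponential growth.

In the plane, a compressive closure is spanned by two tensors, one of them definite. They can be diagonalised together, so

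$$
\sigma=\Lambda_1\,m_1\otimes m_1+\Lambda_2\,m_2\otimes m_2 ,
$$

and (2) transports each $\Lambda_i$ along $m_i$. These are the stress paths of [1]. Three tensors in space cannot usually be diagonalised together, so a different argument is needed.

## 3. Closures in Three Dimensions

Write $V_\tau$ for the closure (1). The exceptions are:

| | Relations | $\det M(k)$, up to a constant |
|---|---|---|
| $E_1$ | $\sigma_{xy}=0,\ \sigma_{yz}=\sigma_{xx},\ \sigma_{xz}=\sigma_{yy}$ | $k_z(k_xk_y-k_z^2)$ |
| $E_2$ | $\sigma_{xz}=\sigma_{yz}=0,\ \sigma_{xy}=\sigma_{zz}$ | $k_xk_yk_z$ |
| $E_3$ | $\sigma_{xz}=\sigma_{yz}=0,\ \sigma_{yy}=\sigma_{zz}$ | $k_x^2k_z$ |
| $E_4$ | $\sigma_{xz}=\sigma_{yz}=0,\ \sigma_{xx}+\sigma_{yy}=2\sigma_{zz}$ | $k_z(k_x^2+k_y^2)$ |

**Result 1.** *Every compressive closure in three dimensions is equivalent to exactly one of $V_\tau$ ($\tau\ge0$), $E_1$, $E_2$, $E_3$, $E_4$. Each $V_\tau$ makes (2) a symmetric hyperbolic system. The closures equivalent to some $E_i$ lie in a set of codimension one and have no propagation direction.*

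The proof occupies Sections 3.1–3.3.

### 3.1 A symmetric wave equation

A *ray* of $V$ is a rank-one element $m\otimes m$. A *sheet* is a two-dimensional subspace of $V$ whose elements have a common null vector. We call $V$ *regular* if it has neither. Of the nine parameters that specify a closure, those with a ray have $2+6=8$ and those with a sheet have $2+2+3=7$. Both sets are closed, so regular closures are open and dense.

For a tensor $C_{ijk}$ symmetric in $i,j$, put $C(w)_{ij}=C_{ijk}w_k$. Such tensors form a space of dimension 18. Those with $C(w)\in V$ for all $w$ form a subspace of dimension 9, and the totally symmetric ones form a subspace of dimension 10. Since $9+10>18$, some $C\neq0$ has both properties. Total symmetry means

$$
C(w)\,k=C(k)\,w . \tag{3}
$$

Suppose $C(k)=0$ for some $k\ne0$. By (3), every $C(w)$ annihilates $k$. If the $C(w)$ span two dimensions, they form a sheet. If they span one, they annihilate a plane of such $k$, giving a ray.

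For regular $V$, therefore, $w\mapsto C(w)$ is a bijection onto $V$. Moreover $C$ is unique up to a factor. Otherwise some real combination of two independent solutions would fail to be bijective, because a real cubic has a real root.

We may now write $\sigma=C(w)$, and (2) becomes

$$
Lw\equiv C(e_x)\,\partial_xw+C(e_y)\,\partial_yw+C(e_z)\,\partial_zw=f . \tag{4}
$$

All three coefficients are symmetric, and $M(k)=C(k)$. Hence

$$
\partial_j\big(w\cdot C(e_j)w\big)=2\,w\cdot f . \tag{5}
$$

Define the open convex cone

$$
\Gamma=\{n:\ C(n)\text{ is positive definite}\}.
$$

It is non-empty precisely because $V$ is compressive. For $n\in\Gamma$, the matrix $C(n)^{-1}C(k)$ is self-adjoint in the scalar product defined by $C(n)$, so $n$ is a propagation direction. Thus (4) is symmetric hyperbolic in Friedrichs' sense [9], and each compressive stress supplies a direction of 'time'.

The third-rank tensor in [5] is symmetric in two indices only. The point here is that the variables can be chosen to make it symmetric in all three. In four dimensions the count reads $16+20<40$, and the argument stops.

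### 3.2 The normal form

Let $V$ be regular and compressive, and put

$$
\Phi(k)=k\cdot C(k)k,\qquad D(k)=\det C(k).
$$

Then $\Phi>0$ on $\overline\Gamma\setminus\{0\}$. Indeed, $\Phi(k)=0$ with $C(k)\ge0$ gives $C(k)k=0$. For $n\in\Gamma$ we would then have $k\cdot C(n)k=n\cdot C(k)k=0$, which is impossible.

The ratio $D/\Phi$ is homogeneous of degree zero, positive in $\Gamma$ and zero on its boundary. It therefore has a maximum at some $e\in\Gamma$. Choose coordinates in which $C(e)$ is the identity $I$ and $e$ lies along $e_z$. After rescaling $C$, we have $C_{zij}=\delta_{ij}$.

For $\alpha=x,y$, the derivatives at $e_z$ are $\partial_\alpha\Phi=0$ and $\partial_\alpha D=C_{\alpha xx}+C_{\alpha yy}$. The latter must vanish at the maximum, so the horizontal part of $\Phi$ is a harmonic cubic. Put $k_x+ik_y=\kappa e^{i\theta}$. A rotation about $z$ then gives

$$
\Phi=k_z^3+3k_z\kappa^2+\tau\kappa^3\cos3\theta,\qquad\tau\ge0 .
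$$

Explicitly,

$$
C(k)=k_zI+A(k_x,k_y),\qquad
A=\begin{pmatrix}\tau k_x&-\tau k_y&k_x\\-\tau k_y&-\tau k_x&k_y\\k_x&k_y&0\end{pmatrix}. \tag{6}
$$

This is (1), with $w=(\sigma_{xz},\sigma_{yz},\sigma_{zz})$.

Conversely, every $V_\tau$ is compressive, and

$$
D=k_z^3-(1+\tau^2)k_z\kappa^2+\tau\kappa^3\cos3\theta . \tag{7}
$$

At $\kappa=1$, the discriminant of this cubic in $k_z$ is at least

$$
4(1+\tau^2)^3-27\tau^2=(2\tau^2-1)^2(\tau^2+4).
$$

So for $\tau\ne1/\sqrt2$ the eigenvalues $\omega_1>\omega_2>\omega_3$ of $A$ are distinct, and $C(k)$ has rank at least two whenever $k\neq0$. This excludes rays. By (3) it also excludes sheets, so $V_\tau$ is regular.

For $\tau=1/\sqrt2$ one has $\Phi=\frac13\sum_j(m_j\cdot k)^3$, where $m_j=(\sqrt2\cos\frac{2\pi j}3,\sqrt2\sin\frac{2\pi j}3,1)$. This is the *tripod*, a closure spanned by three rays in independent directions.

To see that $\tau$ is an invariant of a regular closure, note that

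$$
\Phi-D=(4+\tau^2)\,k_z\kappa^2,
$$

and that $k_z=\frac13\operatorname{tr}C(k)>0$ in $\Gamma$. The maximum of $D/\Phi$ is thus attained only on the axis. Since $C$ is unique up to a factor, an equivalence between two regular normal forms must preserve this axis, and must preserve $C(e_z)=I$ up to a factor. It is then a multiple of an orthogonal map, which leaves $\tau$ unchanged.

### 3.3 Degenerate closures

Suppose first that $V$ has a sheet, with null vector $e_z$. Then $V$ is spanned by the sheet and a positive definite $\sigma_0$. A shear $(x,y)\to(x-\alpha z,\,y-\beta z)$ fixes the sheet and removes the $xz$ and $yz$ entries of $\sigma_0$. So $V$ is given by

$$
\sigma_{xz}=\sigma_{yz}=0,\qquad Q(\sigma)=\lambda\sigma_{zz},
$$

where $Q\ne0$ is a linear form in the horizontal block. By a change of $x,y$ and of overall sign, $Q$ is $\sigma_{xy}$, $\sigma_{yy}$ or $\sigma_{xx}+\sigma_{yy}$. In the last two cases positivity of $\sigma_0$ forces $\lambda>0$, and rescaling gives $E_3$ or $E_4$. In the first case we get the tripod if $\lambda=0$, and $E_2$ otherwise.

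Suppose next that $V$ has a ray $e_z\otimes e_z$ but no sheet. Its horizontal blocks span at most two dimensions. If they spanned only one, $V$ would contain $v\otimes e_z+e_z\otimes v$ for some horizontal $v\neq0$, and hence a sheet. They therefore span two dimensions and include a definite block, so we can make them all diagonal.

Apart from the ray, $V$ is then spanned by $T_1$ and $T_2$, with horizontal blocks $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$. A shear $z\to z+\alpha x+\beta y$ removes $(T_1)_{xz}$ and $(T_2)_{yz}$, and the ray removes their $zz$ entries. The remaining entries $p=(T_1)_{yz}$ and $q=(T_2)_{xz}$ are non-zero, since there is no sheet. Multiplying $x$ by $(p^2q)^{1/3}$ and $y$ by $(pq^2)^{1/3}$ gives $E_1$.

It remains to exclude propagation. Take $k=e_x$ for $E_1$ and $E_2$, and $k=e_y$ for $E_3$. There $\det M$ and its gradient vanish, while $M(k)$ has rank two. So $M(n)^{-1}M(k)$ has a Jordan block whenever $M(n)$ is invertible. For $E_4$, the factor $k_x^2+k_y^2$ gives non-real eigenvalues for every such $n$.

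The four exceptions are inequivalent to one another because their determinants factorise differently. This proves Result 1.

### 3.4 The direction of propagation

The $z$ axis of (1) need not be the physical vertical. The following test works in any coordinates, and finding $C$ requires only the solution of linear equations.

**Result 2.** *For a regular compressive closure, $n$ is a propagation direction if and only if $C(n)$ is definite. If $C(n)$ is invertible and indefinite, there are modes that grow exponentially in their wavenumber.*

Sufficiency was shown above, and a singular $C(n)$ is excluded by definition. Let $C(n)$ be invertible and indefinite, and fix $e\in\Gamma$.

At a non-zero $k\in\partial\Gamma$, the tensor $C(k)$ is non-negative of rank two. Hence

$$
e\cdot\nabla D(k)=\operatorname{tr}[\operatorname{adj}C(k)\,C(e)]>0 ,
$$

so the boundary is smooth with inward normal $\nabla D$. Now $\overline\Gamma$ is the intersection of its tangent half-spaces, and contains neither $n$ nor $-n$. Therefore $n\cdot\nabla D$ takes both signs on $\partial\Gamma\setminus\{0\}$. This set is connected, because $\overline\Gamma$ is a convex cone containing no line. So $n\cdot\nabla D(k)=0$ at some point $k$ of it.

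There,

$$
D(k+sn+\epsilon e)=\alpha\epsilon+\beta s^m+O(\epsilon^2,\epsilon s,s^{m+1}),
$$

with $\alpha>0$, $\beta\neq0$ and $m=2$ or $3$. For small $\epsilon$ of the sign of $\beta$, there are non-real roots $s$, as claimed.

## 4. Symmetries and Constitutive Relations

### 4.1 Completing the sandpile models

In a pile poured from a point, the local texture has a mirror plane. Take $x$ radial and $y$ azimuthal, and treat the texture as locally uniform. The mirror-symmetric closures for the horizontal stresses are

$$
\sigma_{xx}=c_0^2\sigma_{zz}+\mu\sigma_{xz},\qquad \sigma_{yy}=\eta'\sigma_{zz}+\mu'\sigma_{xz},\qquad\sigma_{xy}=\nu\sigma_{yz}.
$$

The first is the oriented stress linearity relation of [1,3], and the second is the 'secondary' closure. The coefficient $\nu$ has no effect on axisymmetric solutions, including the pressure dip. We can now say which values of it are allowed.

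Let $c_1>0>c_2$ solve $c^2=c_0^2+\mu c$, and put $m_i=(c_i,0,1)$ and $g_i=\eta'+\mu'c_i$. The stress in the $xz$ plane is $\sum_i\Lambda_i\,m_i\otimes m_i$, and $\sigma_{yy}=\sum_ig_i\Lambda_i$. A ray must have $\Lambda_1\Lambda_2=0$. So the rays lie along $m_i$ if $g_i=0$, and along $m_i\pm\sqrt{g_i}\,e_y$ if $g_i>0$ and $\nu=c_i$.

Suppose $g_1,g_2>0$, as happens when $\sigma_{yy}=\sigma_{xx}$, and let $\nu\neq c_1,c_2$. Write $(\nu,0,1)=h_1m_1+h_2m_2$. Direct substitution shows that $V=\{C(w)\}$ with

$$
\Phi(k)=\sum_i\frac{h_i}{g_i}(m_i\cdot k)^3+3k_y^2(\nu k_x+k_z).
$$

There are no rays, so by (3) the closure is regular. The tensor $C(e_z)$ is definite exactly when $h_1,h_2>0$. By Result 2, *downward propagation is well posed for $c_2<\nu<c_1$, and exponentially ill posed for $\nu$ outside $[c_2,c_1]$.*

The fixed principal axis model has $c_0^2=1$ and $\mu=-2\tan\phi$, where $\phi$ is the angle of repose. For it the window is $|\nu+\tan\phi|<\sec\phi$.

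One may instead make the stress in that model uniaxial about $m_1$, so that $g_1=0$ and $g_2=|m_2|^2$. The closure then has a ray, and by Result 1 it is either a tripod or exceptional. *Its only well-posed completion is $\nu=c_2$.* This gives three mutually perpendicular stress paths, so the orthogonal tripod considered in [4] is forced.

### 4.2 Nonlinear closures

A smooth closure with no stress scale is a three-dimensional cone of tensors. Its tangent space at $\sigma_0$ contains $\sigma_0$. It is therefore a compressive closure whenever $\sigma_0$ is positive definite.

Suppose this tangent space is regular, and parametrise nearby stresses by $U\in\mathbb R^3$. The tensor $C_U$ can be chosen smooth in $U$, since it spans the kernel of a linear system of constant rank. Write $d\sigma=C_U(J_U\,dU)$ with $J_U$ invertible. Then (2) becomes

$$
J_U^T\,C_U(e_j)\,J_U\,\partial_jU=J_U^Tf .
$$

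This is a quasilinear symmetric system, hyperbolic in each direction of $\Gamma$. For $f=0$, Kato's theorem [10] gives a unique local solution for data close to $\sigma_0$ in the Sobolev norm $H^s$, $s>2$. The planar observation of [1], that scale-free closures are hyperbolic, thus extends to three dimensions at every such state.

## 5. The Response Function

Consider a regular $V_\tau$. The response of any other regular compressive closure is a linear image of this one. A point force $F$ at the origin produces $w=GF$, where $G$ vanishes for $z<0$ and has horizontal Fourier transform $e^{-izA}$ for $z>0$.

Let $A(\theta)$ denote $A$ at $\kappa=1$, and put

$$
N(\theta)=(x\cos\theta+y\sin\theta)I-zA(\theta),\qquad N_1=N(\theta_0),\quad N_2=N(\theta_0+\tfrac\pi2).
$$

Choose $\theta_0$ so that $P(t)=\det(N_1+tN_2)$ has degree three.

**Result 3.** *At points where $P$ has three distinct real roots, $G=0$. Where it has a root $t_+$ in the upper half-plane,*

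$$
G=\frac1\pi\operatorname{Im}\operatorname*{Res}_{t=t_+}\,(N_1+tN_2)^{-2}. \tag{8}
$$

*For $\tau>0$, the response vanishes throughout the triangular pyramid*

$$
x\cos\tfrac{2\pi j}3+y\sin\tfrac{2\pi j}3>-bz\quad(j=0,1,2),\qquad b=\min\Big\{\tau,\ \sqrt{1+\tau^2/4}-\tau/2\Big\}. \tag{9}
$$

We use the Herglotz–Petrovsky plane-wave method [11], which Wagner applied to scalar cubic operators [12]. Integrating over $\kappa$ gives

$$
G=-\frac1{4\pi^2}\int_0^{2\pi}\big(N(\theta)+i0\big)^{-2}\,d\theta .
$$

Pair $\theta$ with $\theta+\pi$, which reverses the sign of $N$, and substitute $t=\tan(\theta-\theta_0)$. At a simple real root of $P$, exactly one eigenvalue of $N$ has a simple zero. The two prescriptions $\pm i0$ then pass on opposite sides of that root. Thus

$$
G=-\frac1{4\pi^2}\Big(\int_{\rm above}+\int_{\rm below}\Big)(N_1+tN_2)^{-2}\,dt .
$$

The integrand decays as $t^{-2}$. Closing the first contour upward and the second downward encloses only non-real roots. This gives (8), or zero if there are none.

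For (9), the eigenvalues of $A(0)$ are $-\tau$ and $\tau/2\pm\sqrt{1+\tau^2/4}$, so $\omega_2(0)=-b$. By (7), $\omega_2(\theta+\pi/3)=-\omega_2(\theta)$. Inside the pyramid, the eigenvalue $x\cos\theta+y\sin\theta-z\omega_2(\theta)$ of $N$ therefore alternates in sign at $\theta=0,\pi/3,2\pi/3,\pi$. This gives three distinct real roots.

Also, $P$ cannot vanish identically there. By analyticity, one eigenvalue of $N$ would then vanish for all $\theta$. We have just excluded the middle one. The other two are excluded because $\omega_1>0>\omega_3$ for all $\theta$.

So the response has a hollow core, or lacuna, in which a load produces no stress at all. For $\tau=0$ the core closes, and inside the light cone one has the usual wave kernel $G_{zz}=-z/[2\pi(z^2-x^2-y^2)^{3/2}]$. As $\tau\to1/\sqrt2$, the edges of the pyramid tend to the legs of the tripod.

## 6. The Onset of Tension

Cohesionless grains cannot sustain tension. In the plane, tensile responses were found to arise from disorder [1,13]. In three dimensions they generically occur in a perfectly uniform medium.

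### 6.1 Point loads

**Result 4.** *Let $V$ be any closure. Near the origin, let $\sigma$ be a non-negative field (or measure) with values in $V$ that balances a point force $F$ and a bounded body force. Then $F$ lies in the span of the ray directions of $V$.*

So a regular closure carries no point force without tension, whatever the prestress. Only a tripod carries three independent ones. Surface loads are included, by extending $\sigma$ by zero.

The proof adapts the monotonicity formula for varifolds [14]. Write $X=r\hat X$. Test (2) against $X/\sqrt{r^2+\epsilon^2}$, cut off smoothly beyond a fixed radius $r_0$. This field vanishes at the origin, so

$$
\int_{r<r_0}\frac{\epsilon^2\operatorname{tr}\sigma+r^2(\operatorname{tr}\sigma-\hat X\cdot\sigma\hat X)}{(r^2+\epsilon^2)^{3/2}}\le K
$$

uniformly in $\epsilon$. Both terms are non-negative. Hence

$$
\int_{r<\epsilon}\operatorname{tr}\sigma\le K'\epsilon,\qquad\int_{r<r_0}\frac{\operatorname{tr}\sigma-\hat X\cdot\sigma\hat X}{r}<\infty . \tag{10}
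$$

Let $v$ be orthogonal to all ray directions. Take $S\in V$ non-negative with unit trace. If $\hat X\cdot S\hat X=1$, then $S=\hat X\otimes\hat X$ is a ray, so $v\cdot S\hat X=0$. By compactness, for each $\delta>0$ there is $K_\delta$ such that

$$
|v\cdot S\hat X|\le\delta\operatorname{tr}S+K_\delta(\operatorname{tr}S-\hat X\cdot S\hat X)
$$

for all non-negative $S\in V$ and all unit $\hat X$.

Now test (2) against $v\chi(r/\epsilon)$, where $\chi=1$ near zero and $\chi=0$ beyond one. This gives

$$
|v\cdot F|\le\frac{\max|\chi'|}{\epsilon}\int_{r<\epsilon}|v\cdot\sigma\hat X|+O(\epsilon^3).
$$

By (10), the right side is at most $\delta K'\max|\chi'|+o(1)$ as $\epsilon\to0$. Since $\delta$ is arbitrary, $v\cdot F=0$.

### 6.2 Bounded overloads

Real loads are smooth below the grain size $a$. Consider a horizontal bed, with overloads containing only wavenumbers up to $1/a$. Let $R$ be the supremum, over such overloads, of the peak stress increment at depth $H$ divided by the peak applied traction.

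**Result 5.** *For a regular closure with $e_z\in\Gamma$, there are constants $K_1,K_2>0$ such that*

$$
K_1(H/a)^{1/2}\le R\le K_2(H/a)^{1/2}\qquad(H\ge a). \tag{11}
$$

For a tripod the response is a sum of three translates of the load, so $R$ stays bounded. This dichotomy agrees with Brenner's theorem [15], that a symmetric hyperbolic system is bounded in the maximum norm only if its coefficients commute. Equation (11) gives the rate, which is the one familiar for waves in two space dimensions.

A change of coordinates preserving horizontal planes makes $C(e_z)=I$ and affects only constants. Set $H=1$ and $\Lambda=H/a$. As there are no rays, $A(k)=C(k_x,k_y,0)$ has simple eigenvalues $\omega_1>\omega_2>\omega_3$ for horizontal $k\ne0$. These and the eigenprojections are smooth and homogeneous.

For the upper bound we use an estimate of Seeger, Sogge and Stein [16]. Let $\omega$ (real) and $p$ be smooth on $\mathbb R^2\setminus\{0\}$, homogeneous of degrees one and zero respectively. Let $\psi$ be smooth and supported in an annulus. Then for $\lambda\ge1$, the inverse Fourier transform of $e^{-i\omega(k)}p(k)\psi(k/\lambda)$ has $L^1$ norm $O(\lambda^{1/2})$.

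Apply this to the three branches of $e^{-iA}$ and sum over dyadic $\lambda$ up to order $\Lambda$. The remaining low-wavenumber part is smooth with compact support, and contributes $O(1)$.

For the lower bound, $\omega_1$ is convex, being a largest eigenvalue. It is not linear, since $\omega_1(-k)=-\omega_3(k)$. After a rotation, therefore, $\partial_t^2\omega_1(1,t)\ge c>0$ for $|t|\le t_0$, with $t_0$ small.

Let $u(k)$ be a smooth unit eigenvector for $\omega_1$ in this sector. Let $\beta\ge0$ be a non-zero smooth function supported in $\{\rho(1,t):\frac14<\rho<\frac12,\ |t|<t_0\}$. Apply the overload with Fourier transform

$$
\beta(k/\Lambda)\,e^{i\omega_1(k)}\,u(k).
$$

At depth one the phase cancels, so at $x=y=0$ the vector $w$ is real and has size of order $\Lambda^2$.

At the surface the phase is $\Lambda\rho\Psi(t)$, where $\Psi=x+ty+\omega_1(1,t)$. Two integrations by parts in $\rho$ bound the load by a constant times

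$$
\Lambda^2\int_{-t_0}^{t_0}\big(1+\Lambda|\Psi(t)|\big)^{-2}\,dt .
$$

Since $\Psi''\ge c$, the set where $|\Psi|<\delta$ has length $O(\delta^{1/2})$, uniformly in $x$ and $y$. So the load is $O(\Lambda^{3/2})$ everywhere. Taking real parts proves (11).

Suppose now that the bed carries a uniform positive definite stress at depth $H$, with eigenvalues of order $p_0$. By (11), overloads below a constant times $p_0(a/H)^{1/2}$ cause no tension at that depth. Some overload of a larger constant times this size does cause it, because we may choose its sign to make the dominant eigenvalue of the increment negative. The relative safety margin therefore vanishes in the continuum limit.

## 7. Boundary Conditions

In this section the closure is uniform, regular and compressive.

### 7.1 Piles of arbitrary shape

Let a bounded pile occupy $h(x,y)<z<H$, with $h$ Lipschitz on the plane. Suppose that $e_z\in\Gamma$ and that $(-\nabla h,1)\in\overline\Gamma$ almost everywhere. Then *every square-integrable body force is balanced by exactly one square-integrable stress with zero traction on the free surface.*

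To see this, extend $f$ by zero and integrate (4) downward by Fourier transform. Equation (5) bounds the solution in mean square. The response of a hyperbolic system is supported in the dual cone $\{X:n\cdot X\ge0\text{ for all }n\in\Gamma\}$ [11]. Along any such $X$ the function $z-h$ is non-decreasing. So the solution vanishes above the surface, which is the zero-traction condition.

The difference of two solutions, extended by zero, solves the homogeneous system with zero data. Its horizontal Fourier transform therefore vanishes, which gives uniqueness.

For (1) and a cone of slope $\phi$, the hypothesis reads $\cot\phi\ge\tau/2+\sqrt{1+\tau^2/4}$.

### 7.2 Which loads can be supported?

In the plane, half of the boundary forces may be chosen freely, one for each stress path [1]. A counting argument suggests a similar rule for bead packs [5]. Regular closures have no stress paths, but the rule survives.

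Call a displacement $u$ *floppy* if it does no work against any stress in $V$. This means $C_{ijk}\partial_ju_i=0$, which by total symmetry is $Lu=0$. Hence *$u$ is floppy if and only if $C(u)$ is a stress field in equilibrium without body force.* A planar duality of this kind is given in [17].

For a bounded region $\Omega$, let $\mathcal H$ consist of the fields $v$ with $v$ and $Lv$ in $L^2(\Omega)$. Let $\mathcal H_0$ be the closure, in the corresponding norm, of the smooth compactly supported fields. A boundary load is a class in $\mathcal H/\mathcal H_0$. The work of the load of $v$ on a displacement $u$ is

$$
W(u,v)=\int_\Omega(Lu\cdot v+u\cdot Lv),
$$

which equals $\oint u\cdot C(v)n$ for smooth fields and boundaries.

**Result 6.** *A boundary load is balanced by a weightless field with values in $V$ if and only if it does no work on any floppy mode. That field is unique. The balanced loads thus form their own orthogonal complement under $W$.*

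Integrating (5) along a direction in $\Gamma$ gives $\|v_0\|\le K\|Lv_0\|$ on $\mathcal H_0$. So $L$ is injective there, and $L\mathcal H_0$ is closed in $L^2$. Its orthogonal complement consists of the solutions of $Lu=0$.

For these solutions $W(u,v)=\int u\cdot Lv$. This vanishes for all of them exactly when $Lv=Lv_0$ for some, necessarily unique, $v_0\in\mathcal H_0$. Then $C(v-v_0)$ is the required field.

In finite dimensions, a subspace equal to its own complement under a non-degenerate form has half the dimension of the whole space. Result 6 is the continuum version of that statement. It concerns force balance only; the absence of tension is a further restriction.

## 8. Conclusion: Waves without Stress Paths

In two dimensions, linear closure, hyperbolicity and straight stress paths come together. In three dimensions the first still implies the second, provided the material admits a compressive stress and is not one of four exceptions. Stress paths, however, exhaust the admissible stresses only at $\tau=1/\sqrt2$.

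At all other values the medium is fragile in an additional sense. Even overloads that satisfy every balance condition can produce tension, at a relative amplitude of order $(a/H)^{1/2}$. This suggests that repeated rearrangement might drive a texture towards a tripod, but we have not shown this.

We have also assumed the closure rather than derived it from grains, and its validity for disordered packings has been questioned [18]. Our global results are for uniform textures, so they do not cover the singular axis of a poured cone. The hollow core (9), whose three-fold form requires no symmetry of the packing, offers a direct test of the closure hypothesis.
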